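# Foliations by hypersurfaces of constant $k$-curvature around a point: unconditional rigidity and degenerate centres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye ($k=1$) and Mahmoudi ($k\ge2$) proved that a punctured neighbourhood of a nondegenerate critical point of the scalar curvature is foliated by spheres of constant $k$-curvature. We prove, in every dimension and for every $k$, that the leaves of *any* foliation of a punctured neighbourhood by compact hypersurfaces of constant $k$-curvature become round at the puncture. Nothing is assumed about their topology, convexity, area, diameter or second fundamental form. It follows that the puncture is a critical point of the scalar curvature, and that the Ye–Mahmoudi foliation is unique. We also extend the existence theorem to degenerate critical points, where the foliations are governed by an explicit system of quadratic equations.

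## 1. Introduction

Let $(M^{n+1},g)$ be a smooth Riemannian manifold with scalar curvature $R$, where $n\ge2$, and fix $1\le k\le n$. A hypersurface with unit normal $\nu$ has shape operator $A=\nabla\nu$, principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$, and normalized curvatures $H_l=\sigma_l(\kappa)/\binom nl$. Let $\omega$ be the volume of the unit ball of $\mathbb R^{n+1}$, so that $|S^n|=(n+1)\omega$.

A **$k$-foliation centred at $p$** is a $C^2$ codimension-one foliation of a punctured neighbourhood of $p$ in which each leaf is compact and has constant $H_k$ with respect to a unit normal field. Foliations that agree near $p$ are identified.

### Previous results

* Ye [Y1] constructed a $1$-foliation centred at each nondegenerate critical point of $R$. He proved uniqueness, and non-existence at non-critical points, among *regularly centred* foliations. These are the ones for which $\operatorname{diam}(\Sigma)\sup_\Sigma|A|$ is bounded over the leaves $\Sigma$.
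* In [Y2] Ye removed this hypothesis when $k=1$ and $\dim M=3$. See [MPR, L] for further three-dimensional results.
* Mahmoudi [M] extended the existence theorem at nondegenerate critical points to all $k$.
* Smith [Sm] treated general curvature functions. For a class including $H_1$ and $H_n$, he proved uniqueness among locally strictly convex spheres satisfying a scale-invariant diameter bound.
* Pacard and Xu [PX] constructed small spheres with constant $H_1$ without nondegeneracy. These need not form a foliation.

### New results

**Theorem 1 (rigidity).** *Let $\mathcal F$ be any $k$-foliation centred at $p$. Then $\nabla R(p)=0$. Every leaf sufficiently close to $p$ has the form*
$$\Sigma=\{\exp_q(\rho(1+w(\theta))\theta):\ \theta\in S^n\subset T_qM\},$$
*where $H_k\equiv\rho^{-k}$, $\ \operatorname{dist}(p,q)\le\rho+C\rho^3$, and $\|w\|_{C^l}\le C_l\rho^2$ for every $l$.*

Work in normal coordinates at $p$. Call $a\in T_pM$ an **offset** of $\mathcal F$ if $\rho^{-1}\Sigma$ converges to the unit sphere centred at $a$ along some sequence of leaves shrinking to $p$. By Theorem 1, every $k$-foliation has an offset.

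To describe the offsets we need some notation. For a unit vector $\theta$ let $J_\theta=\mathrm{Rm}(\cdot,\theta,\theta,\cdot)$ and $J'_\theta=(\nabla_\theta\mathrm{Rm})(\cdot,\theta,\theta,\cdot)$, with the sign convention $\operatorname{tr}J_\theta=\mathrm{Ric}(\theta,\theta)$. Let $Q$ be the symmetric 3-tensor with $Q(x,x,x)=(\nabla_x\mathrm{Ric})(x,x)$. Let $U_\theta$ and $U'_\theta$ be the trace-free parts of the restrictions to $\theta^\perp$ of
$$J_\theta+\tfrac{2}{n+2}\mathrm{Ric}\qquad\text{and}\qquad J'_\theta+\tfrac3{n+3}Q(\theta,\cdot,\cdot).$$
At a critical point $p$ of $R$, define the vector
$$W_k=\frac{1}{12(n+5)}\nabla\Big(6\Delta R+|\mathrm{Rm}|^2+\frac{8}{n+2}|\mathrm{Ric}|^2\Big)+\frac{(k-1)(n+3)}{6(n-1)\,\omega}\int_{S^n}\langle U_\theta,U'_\theta\rangle\,\theta\,d\theta .$$
Let $K=\ker\nabla^2R(p)$, and let $P$ be the orthogonal projection onto $K$. Put
$$\Psi:K\to K,\qquad \Psi(a)=P\Big(\tfrac12\nabla^3R(p)(a,a,\cdot)+W_k\Big),$$
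$$\mathcal Z=\{a\in K:\ |a|\le1,\ \Psi(a)=0\}.$$
Call $a\in\mathcal Z$ **simple** if $|a|<1$ and $D\Psi(a):K\to K$ is invertible.

**Theorem 2 (existence and classification).** *Let $p$ be any critical point of $R$.*

*(a) Every offset of a $k$-foliation centred at $p$ lies in $\mathcal Z$.*

*(b) Each simple $a\in\mathcal Z$ is an offset of exactly one $k$-foliation centred at $p$. This foliation is smooth, has no other offset, and has one leaf with $H_k=\rho^{-k}$ for each small $\rho>0$.*

*In particular, if all points of $\mathcal Z$ are simple, there are exactly $\#\mathcal Z$ $k$-foliations centred at $p$.*

At a nondegenerate critical point $K=\{0\}$, so $\mathcal Z$ is a single simple point. This case contains the theorems of Ye and Mahmoudi and gives:

**Corollary 3.** *A nondegenerate critical point of $R$ is the centre of exactly one $k$-foliation. A non-critical point is the centre of none.*

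Neither existence nor uniqueness holds at all critical points.

**Theorem 4.** *For each $n\ge2$ there are real-analytic metrics near $0\in\mathbb R^{n+1}$ of each of the following types.*

*(a) The origin is a strict local minimum of $R$, but for no $k$ is it the centre of a $k$-foliation.*

*(b) For a prescribed $m\in\{1,\dots,n\}$ and every $k$, the origin is the centre of exactly $2^m$ $k$-foliations.*

To my knowledge, Theorem 1 and Corollary 3 were previously known only for $(n,k)=(2,1)$, by [Y1, Y2]. They are thus new even for constant mean curvature when $\dim M\ge4$. To my knowledge, Theorem 2 for $K\ne\{0\}$ and Theorem 4 are new for all $(n,k)$. We do not decide which non-simple points of $\mathcal Z$ are offsets.

### Method and credit

Section 2 is the Lyapunov–Schmidt reduction of [Y1, M], carried two orders further with the help of the reduced energy of [PX].

Section 3 starts from the combination of Minkowski formulae and the Heintze–Karcher inequality [HK] used by Ros and Montiel–Ros [R, MR]. The main new step is a pair of differential inequalities along the foliation, for the isoperimetric ratio and the mean width. Together they bound the rescaled area and diameter.

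In Section 4 the rescaled domains converge to a union of balls, as in the Euclidean results [CM, JN, Sa]; level sets of the distance function are used for this purpose in [JN]. The nesting of the leaves then forces a single ball.

Section 5 replaces curvature estimates by a contact-set argument inspired by Savin [Sv]. Section 6 proves the theorems.

## 2. The model spheres

Identify $T_qM$ with $\mathbb R^{n+1}$ by an orthonormal frame that is parallel along geodesics from $p$. Let $g_{q,\rho}$ be the pull-back of $\rho^{-2}g$ by $x\mapsto\exp_q(\rho x)$. This family extends smoothly to $\rho\le0$. It equals the Euclidean metric up to $O(\rho^2)$, and $g_{q,-\rho}=(-\mathrm{Id})^*g_{q,\rho}$.

Let $\mathcal H(q,\rho,w)$ be the curvature $H_k$ of the radial graph $\{(1+w(\theta))\theta\}$ in $g_{q,\rho}$, with respect to the outward normal. At $\rho=0$, $w=0$, its derivative in $w$ is $-\frac kn(\Delta+n)$. The kernel of this operator consists of the linear functions on $S^n$. The orthogonal projection of $f$ onto the kernel is $(\Pi f)\cdot\theta$, where $\Pi f=\omega^{-1}\int_{S^n}f\theta$.

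By the implicit function theorem, for $(q,\rho)$ near $(p,0)$ there are unique small $w=w_{q,\rho}\in C^{2,\alpha}(S^n)$ and $b=b(q,\rho)\in\mathbb R^{n+1}$ with
$$\mathcal H(q,\rho,w)=1+b\cdot\theta,\qquad \Pi w=0. \tag{1}$$
By elliptic regularity they are smooth in all variables, and they are $O(\rho^2)$. For $\rho>0$ set
$$S(q,\rho)=\{\exp_q(\rho(1+w_{q,\rho}(\theta))\theta):\theta\in S^n\}.$$
Uniqueness gives $w_{q,-\rho}(\theta)=w_{q,\rho}(-\theta)$ and $b(q,-\rho)=-b(q,\rho)$. Hence
$$b(q,\rho)=-\frac{k\rho^3}{2n(n+3)}\,Y(q,\rho)$$
with $Y$ smooth and even in $\rho$. The sphere $S(q,\rho)$ has $H_k\equiv\rho^{-k}$ exactly when $Y(q,\rho)=0$.

**Lemma 5.** *We have $Y(q,0)=\nabla R(q)$. If $\nabla R(p)=0$, then $Y(p,\rho)=\rho^2W_k+O(\rho^4)$.*

*Proof.* Subscripts $2,3,5$ denote Taylor coefficients in $\rho$. Write the shape operator of the graph as $\mathrm{Id}+L$. The standard expansion for perturbed geodesic spheres ([M, §3], with our sign conventions) is
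$$L=-\tfrac13\rho^2J_\theta-\tfrac14\rho^3J'_\theta-\nabla^2w-w\,\mathrm{Id}+O(\rho^4).$$
Also,
$$H_k=1+\frac kn\operatorname{tr}L+\frac{k(k-1)}{2n(n-1)}\big((\operatorname{tr}L)^2-\operatorname{tr}L^2\big)+O(|L|^3). \tag{2}$$

*Orders two and three.* At order two, (1) says that $\operatorname{tr}L_2=0$, that is, $(\Delta+n)w_2=-\frac13\mathrm{Ric}(\theta,\theta)$. With $\mathrm{Ric}^\circ$ the trace-free Ricci tensor, this gives
$$w_2=\frac{\mathrm{Ric}^\circ(\theta,\theta)}{3(n+2)}-\frac{R}{3n(n+1)}.$$
At order three, (1) says that
$$(\Delta+n)w_3+\tfrac14Q(\theta,\theta,\theta)=-\tfrac nk\,b_3\cdot\theta.$$
The fourth moments of the sphere and the contracted Bianchi identity give
$$\Pi\, Q(\theta,\theta,\theta)=\frac{\nabla R+2\operatorname{div}\mathrm{Ric}}{n+3}=\frac{2\nabla R}{n+3}.$$
Thus $Y(q,0)=\nabla R(q)$, and $w_2,w_3$ do not depend on $k$.

At a critical point of $R$ the cubic $Q$ is harmonic, so $w_3=Q(\theta,\theta,\theta)/(8(n+3))$. It follows that $L_2=-\frac13U_\theta$ and that the trace-free part of $L_3$ is $-\frac14U'_\theta$.

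*Order five, $k=1$.* Let $\mathcal E(q,\rho)$ be the area of the graph minus $n$ times the enclosed volume, both in $g_{q,\rho}$. It is smooth, and even in $\rho$. Gray's formula [G] states that
$$\operatorname{vol}B(q,\rho)=\omega\rho^{n+1}\Big(1-\frac{R\rho^2}{6(n+3)}+\frac{\gamma\rho^4}{360(n+3)(n+5)}+O(\rho^6)\Big),$$
where $\gamma=-3|\mathrm{Rm}|^2+8|\mathrm{Ric}|^2+5R^2-18\Delta R$. Its $\rho$-derivative is the area of the geodesic sphere.

By the first and second variation formulae, passing from the geodesic sphere to the graph changes $\mathcal E$ by $\rho^4$ times
$$\int_{S^n}\Big(-\tfrac13\mathrm{Ric}(\theta,\theta)w_2-\tfrac12w_2(\Delta+n)w_2\Big)=-\tfrac16\int_{S^n}\mathrm{Ric}(\theta,\theta)\,w_2,$$
up to higher order. Since $\int_{S^n}\mathrm{Ric}^\circ(\theta,\theta)^2=2\omega|\mathrm{Ric}^\circ|^2/(n+3)$, we obtain, for a constant $c_n$,
$$\frac{\mathcal E}\omega=1-\frac{\rho^2}{2(n+3)}\Big[R+\rho^2\Big(-\frac{\gamma}{36(n+5)}+\frac{2|\mathrm{Ric}|^2}{9(n+2)}+c_nR^2\Big)\Big]+O(\rho^6).$$
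This expansion may be differentiated in $q$.

Moving $q$ with unit velocity $\xi$ moves $S(q,\rho)$ with normal speed $\xi\cdot\theta+O(\rho)$. By (1) and the first variation formula,
$$\partial_\xi\mathcal E=\frac n\rho\int_{S^n}(b\cdot\theta)(\xi\cdot\theta+O(\rho))=-\frac{\omega\rho^2}{2(n+3)}\big(Y\cdot\xi+O(\rho|Y|)\big).$$
At a critical point of $R$ we have $Y=O(\rho^2)$. Comparing the two formulae there gives
$$Y_2=\nabla\Big(-\frac{\gamma}{36(n+5)}+\frac{2|\mathrm{Ric}|^2}{9(n+2)}\Big)=W_1 .$$

*Order five, general $k$.* Neither $g_{q,\rho}$ nor $w$ has a term of order $\rho$. Hence $\operatorname{tr}L_5$ is $-(\Delta+n)w_5$ plus an expression depending only on the metric, $w_2$ and $w_3$. So $\Pi\operatorname{tr}L_5$ is independent of $k$. By (2) and $\operatorname{tr}L_2=0$,
$$b_5^{(k)}=k\,b_5^{(1)}-\frac{k(k-1)}{n(n-1)}\Pi\operatorname{tr}(L_2L_3).$$
At a critical point $\operatorname{tr}(L_2L_3)=\frac1{12}\langle U_\theta,U'_\theta\rangle$, and therefore $Y_2=W_k$. ∎

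## 3. Area and diameter of the leaves

In Sections 3 and 4, $\mathcal F$ is an arbitrary $k$-foliation centred at $p$, and $x$ denotes normal coordinates at $p$.

### 3.1. The leaves are nested

The leaves are two-sided, so their holonomy preserves orientation. A nontrivial holonomy germ would have an infinite monotone orbit in a compact transversal, which is impossible because all leaves are compact. By Reeb stability, each leaf therefore has a product neighbourhood. So the projection to the leaf space is a proper $C^2$ fibration over a Hausdorff 1-manifold.

Let $B$ be a small geodesic ball about $p$. The union of the leaves meeting $\partial B$ is compact, so it misses a neighbourhood of $p$. Hence some leaf $\Sigma$ lies in $B$, where it bounds a domain $\Omega$.

The image of $\overline\Omega\setminus\{p\}$ in the leaf space is a connected 1-manifold with exactly one boundary point, hence a half-open interval. Thus $p\in\Omega$ and $\overline\Omega\setminus\{p\}\cong\Sigma\times(0,1]$. By properness, the leaves converge to $p$.

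We may therefore write the leaves near $p$ as $\Sigma_r=\partial\Omega_r$, $0<r\le r_0$, where the domains $\Omega_r\ni p$ increase with $r$ and
$$|\Omega_r|=\omega r^{n+1}.$$
Let $\nu$ be the outward normal and $\varphi>0$ the normal speed. Then
$$\int_{\Sigma_r}\varphi=|S^n|r^n. \tag{3}$$
Put $d=d(r)=\max_{\Sigma_r}|x|$. At this stage we know that $d\to0$ as $r\to0$, but not at what rate. We decrease $r_0$ whenever convenient. Constants $C$ are independent of $r$.

Let $\Gamma_l$ be the component of $\{\sigma_l>0\}$ containing the positive cone. We use the following standard facts (see [CNS, MR]):

* $\Gamma_{l+1}\subset\Gamma_l$;
* deleting the $i$-th entry of $\kappa\in\Gamma_{l+1}$ gives a vector $(\kappa|i)\in\Gamma_l$;
* $H_1\ge H_2^{1/2}\ge\dots\ge H_l^{1/l}$ on $\overline{\Gamma_l}$.

At a point of $\Sigma_r$ farthest from $p$, all $\kappa_i\ge1/(2d)$. Hence $H_k\equiv\rho^{-k}$, where $\rho=\rho(r)\in(0,2d]$ is continuous in $r$. By connectedness, $\kappa\in\Gamma_k$ everywhere on $\Sigma_r$. In particular,
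$$H_l\ge\rho^{-l}\qquad(0\le l\le k). \tag{4}$$
The equation $H_k=\rho^{-k}$ is elliptic on $\Gamma_k$, so each $\Sigma_r$ is smooth [GT, Lemma 17.16].

### 3.2. Integral estimates on one leaf

For $x\in\Sigma_r$ let $\tau(x)$ be the cut distance along the inward normal geodesic. Let $\mathcal J(x,s)$ be the Jacobian of the inward normal exponential map. This map is injective on $\{0<s<\tau(x)\}$, and the image of that set has full measure in $\Omega_r$. Define the isoperimetric ratio
$$I(r)=\frac{|\Sigma_r|}{|S^n|r^n}.$$

**Lemma 6.** *For $0\le s<\tau(x)$,*
$$0<\mathcal J(x,s)^{1/n}\le1+C\rho^2-s/\rho. \tag{5}$$
*Moreover,*
$$I=(1+O(d^2))\,r/\rho. \tag{6}$$

*Proof.* Choose $c>0$ with $\mathrm{Ric}\ge-nc^2$ near $p$. By the Riccati equation, $y=\mathcal J^{1/n}$ satisfies $y''\le c^2y$, with $y(0)=1$ and $y'(0)=-H_1\le-1/\rho$. Hence $0<y\le\cosh(cs)-s/\rho$. Since $s\le2d$ is small, this first gives $s\le2\rho$, and then (5). Integrating (5) gives
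$$(n+1)|\Omega_r|\le(1+C\rho^2)\rho\,|\Sigma_r|,$$
which is the lower bound for $I$ in (6).

For the upper bound we first show that, for distinct indices,
$$|\kappa_{i_1}\cdots\kappa_{i_l}|\le C\sigma_l(\kappa)\qquad\text{if }\kappa\in\Gamma_{l+1}. \tag{7}$$
This is trivial for $l=0$. For $l\geq1$, the numbers $\sigma_l(\kappa|i)$ are positive and sum to $(n-l)\sigma_l(\kappa)$. So
$$|\kappa_i|\,\sigma_{l-1}(\kappa|i)=|\sigma_l(\kappa)-\sigma_l(\kappa|i)|\le C\sigma_l(\kappa).$$
Now (7) follows by induction on $l$, applied to $(\kappa|i_1)\in\Gamma_l$.

For $0\le l\le k-1$ consider the Newton tensor
$$(T_l)^a_b=\frac1{l!}\,\delta^{a\,a_1\dots a_l}_{b\,b_1\dots b_l}A^{b_1}_{a_1}\cdots A^{b_l}_{a_l}.$$
It is positive definite, with $\operatorname{tr}T_l=(n-l)\sigma_l$ and $\operatorname{tr}(T_lA)=(l+1)\sigma_{l+1}$.

In $\nabla_a(T_l)^a_b$, the factor $\nabla_aA^{b_1}_{a_1}$ is antisymmetrized in $a,a_1$. By the Codazzi equation it may be replaced by a component of the ambient curvature. In a principal frame, the remaining factors are $l-1$ principal curvatures with distinct indices. So (7) gives $|\operatorname{div}T_l|\le CH_{l-1}$, where $H_{-1}:=0$.

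Let $X=\nabla(|x|^2/2)$, so that $|X|\le d$ and $\nabla X=\mathrm{Id}+O(d^2)$ on $\overline{\Omega_r}$. Put $m_l=\int_{\Sigma_r}H_l$. Integrating $\operatorname{div}_{\Sigma_r}(T_lX^\top)$ gives
$$\Big|m_l-\int_{\Sigma_r}H_{l+1}\langle X,\nu\rangle\Big|\le Cd^2m_l+Cd\,m_{l-1}\qquad(0\le l\le k-1).$$
For small $d$, induction on $l$ gives $m_l\le2d\,m_{l+1}$. The right side is therefore at most $Cd^2m_l$. Take $l=k-1$ and use (4) and the divergence theorem:
$$\rho^{1-k}|\Sigma_r|\le m_{k-1}\le(1+Cd^2)\rho^{-k}(n+1)|\Omega_r|.$$
This is the upper bound in (6). ∎

### 3.3. Two differential inequalities

For $e\in S^n$ let $\ell_e(x)=e\cdot x+|x|^2$. The Christoffel symbols are $O(|x|)$. So on a fixed neighbourhood of $p$, every $\ell_e$ has positive Riemannian Hessian and $|\nabla\ell_e|=1+O(|x|)$. Define
$$h_r(e)=\max_{\overline{\Omega_r}}\ell_e=\max_{\Sigma_r}\ell_e,\qquad \mu(r)=\frac1{|S^n|}\int_{S^n}h_r(e)\,de .$$
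Since $p\in\Omega_r$, we have $h_r(e)\ge\max(e\cdot x,0)$ for every $x\in\Sigma_r$. Hence $d\le C\mu$. Also $\mu(r)\to0$ as $r\to0$.

**Lemma 7.** *The functions $I$ and $\mu$ are locally Lipschitz, and almost everywhere*
$$(\log I)'\ge-\frac{Cd^2}{r},\qquad \mu'\le(1+Cd)\,I^n. \tag{8}$$

*Proof.* By (3) and (4),
$$\frac{d}{dr}|\Sigma_r|=\int_{\Sigma_r} nH_1\varphi\ge\frac n\rho|S^n|r^n.$$
So $(\log I)'\ge\frac n{\rho I}-\frac nr$, and (6) gives the first inequality.

The function $h_r(e)$ is locally Lipschitz in $r$, uniformly in $e$. Wherever its $r$-derivative exists, it equals $|\nabla\ell_e|\varphi$ at any maximum point of $\ell_e$ on $\Sigma_r$. For almost every $r$ the derivative exists for almost every $e$, and $\mu'$ is its average. Fix such an $r$.

For $x\in\Sigma_r$ there is a unique $e(x)\in S^n$ such that $e(x)+2x$ is a positive multiple of the Euclidean outward normal. Equivalently, $\nabla\ell_{e(x)}$ is a positive multiple of $\nu$ at $x$. The map $x\mapsto e(x)$ is smooth. It maps the contact set
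$$G=\{x\in\Sigma_r:\ell_{e(x)}(x)=h_r(e(x))\}$$
onto $S^n$.

Differentiate the identity $d\ell_{e(x)}|_{T_x\Sigma_r}=0$. For tangent vectors $\xi,\zeta$ and $e=e(x)$, this gives
$$De(\xi)\cdot\zeta=-\nabla^2_{\Sigma_r}\ell_e(\xi,\zeta)=|\nabla\ell_e|\langle A\xi,\zeta\rangle-\nabla^2\ell_e(\xi,\zeta).$$
On $G$ this symmetric form is nonnegative and at most $|\nabla\ell_e|A$. Hence $A\ge0$ there, and $\det A\le H_k^{n/k}=\rho^{-n}$.

The hyperplanes $e(x)^\perp$ and $T_x\Sigma_r$ make an angle $O(d)$. So the Jacobian of $x\mapsto e(x)$ is at most $(1+Cd)\rho^{-n}$ on $G$. By the area formula, $\varphi>0$ and (3),
$$|S^n|\,\mu'\le(1+Cd)\rho^{-n}\int_G\varphi\le(1+Cd)|S^n|(r/\rho)^n.$$
Now apply (6). ∎

**Proposition 8.** *We have $d\le Cr$. As $r\to0$, both $I(r)$ and $r/\rho(r)$ converge to the same number $I_0\in[1,\infty)$.*

*Proof.* Since $d\to0$, we may assume $(\log I)'\ge-\frac1{2nr}$. Integrating from $r$ to $r_0$ gives $I^n\le Cr^{-1/2}$. The second inequality in (8) then gives $d\le C\mu\le Cr^{1/2}$.

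Inserting this in the first inequality shows that $\log I+Cr$ is nondecreasing. The Euclidean isoperimetric inequality gives $I\ge1-Cd^2$. So $I$ converges to some $I_0\in[1,\infty)$, and by (6) so does $r/\rho$. Finally, $\mu'$ is now bounded, so $d\le Cr$. ∎

## 4. The rescaled domains converge to one ball

Put $N=I_0^{n+1}$. Given $r_j\to0$, let $\rho_j=\rho(r_j)$ and $D_j=\rho_j^{-1}\Omega_{r_j}\subset\mathbb R^{n+1}$. The rescaled metrics converge smoothly to the Euclidean metric. By Proposition 8, the $D_j$ lie in a fixed ball, and
$$|D_j|\to N\omega,\qquad|\partial D_j|\to N(n+1)\omega. \tag{9}$$

**Lemma 9.** *The number $N$ is an integer. Along a subsequence, $D_j$ converges in $L^1$ to a union $E$ of $N$ disjoint open unit balls, and each compact subset of $E$ lies in $D_j$ for large $j$.*

*Proof.* Let $f_j$ be the distance to the complement of $D_j$ in the rescaled metric. By (5), $f_j\le1+\eta_j$, where $\eta_j=C\rho_j^2$. A subsequence converges uniformly to a compactly supported 1-Lipschitz function $f\le1$.

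By (5) and (9), for $0<s<1$,
$$|\{f>s\}|\le\liminf|\{f_j>s\}|\le N\omega(1-s)^{n+1}.$$
Let $\Lambda=\{f=1\}$. The set $\{f>s\}$ contains $B(z,1-s)$ for each $z\in\Lambda$. Letting $s\to1$ gives $\#\Lambda\le N$.

Let $\tau_j\le1+\eta_j$ be the rescaled cut distance. By (5),
$$(n+1)|D_j|\le\int_{\partial D_j}\big[(1+\eta_j)^{n+1}-(1+\eta_j-\tau_j)^{n+1}\big].$$
With (9), this shows that $\int_{\partial D_j}(1+\eta_j-\tau_j)^{n+1}\to0$. So there are $\epsilon_j\to0$ such that the area of $\{\tau_j<1-\epsilon_j\}$ tends to zero. By (5), the normal segments starting in this set fill a volume tending to zero.

Every other normal segment has length at most $1+\eta_j$ and ends at a point where $f_j\ge1-\epsilon_j$. Hence $\Lambda\neq\emptyset$, and these endpoints approach $\Lambda$ uniformly. Setting $E=\bigcup_{z\in\Lambda}B(z,1)$, we get $|D_j\setminus E|\to0$. Therefore
$$N\omega\le|E|\le(\#\Lambda)\,\omega\le N\omega.$$
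So $\#\Lambda=N$, the balls are disjoint, and $D_j\to E$ in $L^1$. The last assertion holds because $f>0$ on $E$. ∎

**Lemma 10.** $N=1$.

*Proof.* We first show that every ball of $E$ has the origin in its closure. Choose $t\in(0,1)$ with $N(1-t^{n+1})<1$. By Proposition 8, $\rho(t^ir_j)/\rho_j\to t^i$ for each $i\ge0$. By Lemma 9 and a diagonal argument, we may assume that
$$\rho_j^{-1}\Omega_{t^ir_j}\to E_i\quad\text{in }L^1\quad\text{for all }i\ge0.$$
Here $E_0=E$, and $E_i\subset B(0,Ct^i)$ is a union of $N$ disjoint open balls of radius $t^i$.

The domains are nested, so $E_{i+1}\subset\overline{E_i}$. Removing finitely many tangency points does not disconnect an open ball, so each ball of $E_{i+1}$ lies in a single ball of $E_i$. By the choice of $t$, $|E_i\setminus E_{i+1}|$ is less than the volume of one ball of $E_i$. Hence every ball of $E_i$ contains a ball of $E_{i+1}$. Iterating, every ball of $E$ meets $B(0,Ct^i)$ for all $i$, as claimed.

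Suppose $N\ge2$. Then $E$ consists of two balls tangent at the origin. The normal $\nu$ of the rescaled foliation is a $C^1$ unit vector field away from $0\in D_j$, and $\operatorname{div}\nu=nH_1>0$. For almost every $\eta\in(0,1)$, the boundary of $B_\eta=B(0,\eta)$ is transverse to all $\partial D_j$. The divergence theorem on $B_\eta\setminus D_j$ then gives
$$|\partial D_j\cap B_\eta|\le|\partial B_\eta\setminus D_j|.$$
Let $j\to\infty$. Use lower semicontinuity of perimeter on the left, and the last assertion of Lemma 9 on the right. We obtain
$$c\,\eta^n\le|\partial E\cap B_\eta|\le|\partial B_\eta\setminus E|\le C\eta^{n+1}$$
with $c>0$. This is false for small $\eta$. ∎

Thus $I_0=1$, and (8) gives $\mu(r)\le(1+o(1))\rho(r)$.

Pass to a subsequence along which $\overline{D_j}$ has a Hausdorff limit $D_\infty$. This limit contains the closed unit ball $\overline E$. By the bound on $\mu$, the support function of $D_\infty$ has average at most $1$. The two support functions therefore coincide, and $D_\infty=\overline E$.

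We have shown that every sequence $r_j\to0$ has a subsequence along which, for some points $z_j\to p$,
$$B\big(z_j,(1-o(1))\rho_j\big)\subset\Omega_{r_j}\subset B\big(z_j,(1+o(1))\rho_j\big),\qquad|\Sigma_{r_j}|=(1+o(1))|S^n|\rho_j^n. \tag{10}$$

## 5. The leaves are model spheres

We do not yet know that the leaves are graphs, or that their rescaled curvature is bounded. The next proposition needs neither.

**Proposition 11.** *If (10) holds, then for all large $j$ there is $q_j$ with $\Sigma_{r_j}=S(q_j,\rho_j)$ and $Y(q_j,\rho_j)=0$.*

*Proof.* Write $\Sigma_j=\Sigma_{r_j}$. For $q\in\overline B(z_j,\rho_j/4)$, give the points of $\Sigma_j$ coordinates $(\theta,s)\in S^n\times\mathbb R$ by writing them as
$$\exp_q\big(\rho_j(1+w_{q,\rho_j}(\theta)+s)\theta\big).$$
Let $\operatorname{dev}_j(q)=\max_{\Sigma_j}|s|$, and let $q_j$ minimize this continuous function. By (10), $\operatorname{dev}_j(q_j)\le\operatorname{dev}_j(z_j)\to0$, and hence $\operatorname{dist}(q_j,z_j)=o(\rho_j)$.

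Put $w_j=w_{q_j,\rho_j}$, $b_j=b(q_j,\rho_j)$, and
$$\delta_j=\operatorname{dev}_j(q_j)+|b_j|\to0.$$
It suffices to show that $\delta_j=0$ for large $j$. Suppose instead that $\delta_j>0$ along a subsequence. In the coordinates centred at $q_j$, set
$$Z_j=\{(\theta,s/\delta_j):(\theta,s)\in\Sigma_j\}\subset S^n\times[-1,1].$$
Each $Z_j$ projects onto $S^n$, because $\Sigma_j$ encloses $q_j$. Along a further subsequence, $Z_j\to Z$ in Hausdorff distance and $b_j/\delta_j\to\beta$. Then
$$\max_{(\theta,s)\in Z}|s|+|\beta|=1. \tag{11}$$
Let $v^+(\theta)$ and $v^-(\theta)$ be the largest and smallest heights of $Z$ over $\theta$. They are upper and lower semicontinuous respectively. Put $f=\frac nk\beta\cdot\theta$.

**Step 1: the equation at contact points.** Let $\psi$ range over a bounded subset of $C^2(S^n)$. Suppose that $Z_j$ lies on one side of the graph of $\psi$ and touches it over $\theta$. Near the contact point, $Z_j$ is the graph of a smooth function $v$. We claim that, uniformly,
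$$(\Delta+n)v(\theta)=f(\theta)+o(1). \tag{12}$$

Work in the metric $g_{q_j,\rho_j}$. The radial graph of $1+w_j+\delta_j\psi$ has principal curvatures $1+o(1)$. The region it bounds either contains the rescaled $\Omega_{r_j}$ or is contained in it. So the outward normals agree at the contact point.

In the first case, the rescaled $\Sigma_j$ has all $\kappa_i\ge1-o(1)$ at that point, and $H_k=1$ forces $\kappa_i=1+o(1)$. In the second case all $\kappa_i\le1+o(1)$, and $H_1\ge1$ forces the same conclusion. In both cases $\delta_j\nabla^2v(\theta)=o(1)$.

The 2-jets of $w_j$ and $w_j+\delta_jv$ at $\theta$ therefore tend to zero. Subtract the equations
$$\mathcal H(q_j,\rho_j,w_j+\delta_jv)=1,\qquad\mathcal H(q_j,\rho_j,w_j)=1+b_j\cdot\theta,$$
and apply the mean value theorem. At $\theta$ we get
$$(\Delta+n)v=\tfrac nk\,\delta_j^{-1}b_j\cdot\theta+o(1)\big(|v|+|\nabla v|+|\nabla^2v|\big).$$
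There $v$ and $\nabla v$ are bounded, and $\nabla^2v$ is bounded on one side. So $|\nabla^2v|\le C(1+|\Delta v|)$. The last equation now bounds $\nabla^2v$, and (12) follows.

**Step 2: $v^+=v^-$ almost everywhere.** Fix a small $\epsilon>0$. For each $y\in S^n$, maximize $s-(1-\theta\cdot y)/\epsilon$ over $(\theta,s)\in Z_j$. Let $G_j^+\subset S^n$ be the projection of the compact set of all maximizers, for all $y$. A maximizer is the top point of its fibre, so the projection is injective on this set.

At a maximizer, $\theta\cdot y\ge1-2\epsilon$. The local graph function $v$ satisfies
$$y=\sqrt{1-\epsilon^2|\nabla v|^2}\;\theta-\epsilon\nabla v,\qquad(\theta\cdot y)\,\mathrm{Id}-\epsilon\nabla^2v\ge0 .$$
Regard the first formula as defining a local map $\theta\mapsto y$. By the arithmetic–geometric mean inequality, its Jacobian at the contact point is
$$\frac{\det\big((\theta\cdot y)\mathrm{Id}-\epsilon\nabla^2v\big)}{\theta\cdot y}\le\frac{(1+\epsilon|\Delta v|/n)^n}{1-2\epsilon}.$$
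By (12), $|\Delta v|\le2n+1$ at these points once $j$ is large, depending on $\epsilon$. So the Jacobian is at most $1+C\epsilon$, with $C=C(n)$.

Every $y\in S^n$ is attained, so the area formula gives $|G_j^+|\ge|S^n|-C\epsilon$. Touching from below gives a set $G_j^-$ with the same bound.

The radial projection of the rescaled $\Sigma_j$ to $S^n$ is onto and has Jacobian at most $1+o(1)$. By the area formula and the area statement in (10), the set $O_j$ of directions with exactly one preimage has measure $|S^n|-o(1)$.

Consequently, the set of $\theta$ that lie in $G_j^+\cap G_j^-\cap O_j$ for infinitely many $j$ has measure at least $|S^n|-C\epsilon$. For such $\theta$ and $j$, the set $Z_j$ lies between the graphs of two $\epsilon^{-1}$-Lipschitz functions that agree at $\theta$. Passing to the limit gives $v^+(\theta)=v^-(\theta)$. Now let $\epsilon\to0$.

**Step 3: $Z$ is the graph of a smooth solution of $(\Delta+n)v=f$.** Suppose a smooth function $\psi$ touches $v^+$ from above at $\theta_0$. Without changing its 2-jet there, we may assume that the contact is global and strict. Vertical translates of $\psi$ then touch $Z_j$ from above, at points converging to $(\theta_0,v^+(\theta_0))$. By (12), $(\Delta+n)\psi(\theta_0)\ge f(\theta_0)$. Thus $v^+$ is a viscosity subsolution. Likewise $v^-$ is a viscosity supersolution.

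Let $B\subset S^n$ be a geodesic ball so small that its first Dirichlet eigenvalue exceeds $n$. For a bounded Borel function $h$ on $\partial B$, let $\mathcal P[h]$ be the solution of $(\Delta+n)u=f$ in $B$ given by the Poisson formula with boundary data $h$. Approximate $v^\pm|_{\partial B}$ monotonically by continuous functions, and compare with the corresponding classical solutions. This gives
$$\mathcal P[v^-]\le v^-\le v^+\le\mathcal P[v^+]\quad\text{in }B.$$
By Step 2, for any centre and almost every radius, $v^+=v^-$ almost everywhere on $\partial B$. For such balls the two outer functions coincide. Hence $v^+=v^-=:v$ everywhere, and $v$ is a smooth solution.

**Step 4: contradiction.** Applying $\Pi$ to the equation gives $\beta=0$. So $v=c\cdot\theta$ for some $c\in\mathbb R^{n+1}$, and (11) gives $\operatorname{dev}_j(q_j)/\delta_j\to1$. On $\Sigma_j$ we have, uniformly,
$$s=\delta_j\,c\cdot\theta+o(\delta_j).$$

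Consider the $s$-coordinate of the point $\exp_{q_j}(\rho_jx)$ relative to the centre $\exp_{q_j}(\rho_jy)$. As a function of $(x,y)$, it converges in $C^1$ to $|x-y|-1$ on $\{\frac12\le|x|\le2,\ |y|\le\frac18\}$. Replacing $q_j$ by $q_j'=\exp_{q_j}(\rho_j\delta_jc)$ therefore changes $s$ by $-\delta_jc\cdot\theta+o(\delta_j)$.

Thus $\operatorname{dev}_j(q_j')=o(\delta_j)$. Since $q_j'\in B(z_j,\rho_j/4)$ for large $j$, this contradicts the minimality of $q_j$. ∎

## 6. Proofs of the theorems

### Proof of Theorem 1

Every sequence $r_j\to0$ has a subsequence to which Proposition 11 applies. Hence, for all sufficiently small $r$, there is $q_r$ with
$$\Sigma_r=S(q_r,\rho(r)),\qquad Y(q_r,\rho(r))=0. \tag{13}$$
The bounds on $w$ were obtained in Section 2. Since $\Sigma_r$ encloses $p$, we have $\operatorname{dist}(p,q_r)\le\rho+C\rho^3$. Letting $r\to0$ in (13) and using Lemma 5 gives $\nabla R(p)=0$. ∎

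### Proof of Theorem 2

Our frame is parallel along geodesics from $p$. So Lemma 5 gives, locally uniformly in $a\in T_pM$,
$$Y(\exp_p(\rho a),\rho)=\rho\,\nabla^2R(a,\cdot)+\rho^2\Big(\tfrac12\nabla^3R(a,a,\cdot)+W_k\Big)+O(\rho^3).$$
The first term lies in $K^\perp$. Therefore
$$\mathcal G(a,\rho)=\big(\rho^{-1}(\mathrm{Id}-P)+\rho^{-2}P\big)\,Y(\exp_p(\rho a),\rho)$$
extends smoothly to $\rho=0$, with
$$\mathcal G(a,0)=\nabla^2R(a,\cdot)+P\Big(\tfrac12\nabla^3R(a,a,\cdot)+W_k\Big).$$
The two summands are orthogonal. So $\mathcal G(a,0)=0$ exactly when $a\in K$ and $\Psi(a)=0$.

**(a)** Given a $k$-foliation, put $a_r=\rho(r)^{-1}\exp_p^{-1}q_r$. The offsets are the limit points of $a_r$ as $r\to0$. By (13) and Theorem 1, $\mathcal G(a_r,\rho(r))=0$ and $|a_r|\le1+o(1)$. Hence all offsets lie in $\mathcal Z$.

**(b)** Let $a$ be simple. If $D_a\mathcal G(a,0)\xi=0$, the $K^\perp$-component gives $\xi\in K$. The $K$-component then gives $D\Psi(a)\xi=0$, so $\xi=0$. By the implicit function theorem, the zeros of $\mathcal G$ near $(a,0)$ form a smooth curve $(a(\rho),\rho)$. The spheres
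$$S_\rho=S\big(\exp_p(\rho\,a(\rho)),\rho\big)$$
have $H_k\equiv\rho^{-k}$.

In normal coordinates at $p$, the sphere $S_\rho$ is parametrized by $\theta\mapsto\rho\,\Phi(\rho,\theta)$, where $\Phi$ is smooth and $\Phi(0,\theta)=a+\theta$. Since $|a|<1$, the map $\theta\mapsto(a+\theta)/|a+\theta|$ is a diffeomorphism of $S^n$. Therefore
$$(\rho,\theta)\mapsto\big(\rho|\Phi|,\ \Phi/|\Phi|\big)$$
is a diffeomorphism between neighbourhoods of $\{0\}\times S^n$ in $[0,\infty)\times S^n$. So the $S_\rho$ smoothly foliate a punctured neighbourhood of $p$, and $a$ is their only offset.

Now let $\mathcal F$ be any $k$-foliation having $a$ as an offset. The path $r\mapsto\rho(r)^{-1}\Sigma_r$ is continuous and precompact in the Hausdorff metric. Its limit set as $r\to0$ is therefore connected, and so is the set of offsets of $\mathcal F$.

Since $a$ is isolated in $\mathcal Z$, part (a) implies $a_r\to a$. Thus $a_r=a(\rho(r))$ and $\Sigma_r=S_{\rho(r)}$ for small $r$. The two foliations agree near $p$. ∎

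Corollary 3 follows from Theorem 1 and the case $K=\{0\}$ of Theorem 2.

### Proof of Theorem 4

Let $F$ be a polynomial on $\mathbb R^{n+1}$ with no constant or linear terms. The Euclidean Laplacian maps the homogeneous polynomials of degree $l+2$ onto those of degree $l$. So there is a polynomial $u=1+O(|x|^4)$ with $-\frac{4n}{n-1}\Delta u=F$.

Near the origin, the metric $g=u^{4/(n-1)}g_{\mathrm{Eucl}}$ has scalar curvature
$$R=u^{-(n+3)/(n-1)}F=F\cdot(1+O(|x|^4)).$$
Since $g=g_{\mathrm{Eucl}}+O(|x|^4)$, we have $\mathrm{Rm}(0)=0$. Moreover, the covariant derivatives of $R$ at $0$ of order at most three equal the partial derivatives of $F$. Hence, for every $k$,
$$W_k=\frac{\nabla\Delta F(0)}{2(n+5)}.$$

**(a)** Take
$$F=x_1^4+(1+x_1)(x_2^2+\dots+x_{n+1}^2).$$
The origin is a strict local minimum of $R$. Here $K=\mathbb Re_1$ and $\Psi\equiv\frac n{n+5}e_1\ne0$. So $\mathcal Z=\emptyset$, and by Theorem 2(a) there is no $k$-foliation centred at $0$.

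**(b)** Take
$$F=\frac13\sum_{i\le m}x_i^3+\sum_{i>m}x_i^2-2x_{n+1}^2\sum_{i\le m}x_i .$$
Then $K=\operatorname{span}(e_1,\dots,e_m)$ and
$$\Psi(a)=\sum_{i\le m}\Big(a_i^2-\frac1{n+5}\Big)e_i .$$
This map has $2^m$ zeros. Each is nondegenerate and has $|a|^2=m/(n+5)<1$, so each is simple. Theorem 2 gives exactly $2^m$ $k$-foliations. ∎
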